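\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal rates in infinite dimensions for general data]
{Optimal Convergence Rates for Periodic Homogenization of Hamilton--Jacobi Equations in Infinite Dimensions with General Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove periodic homogenization of Hamilton--Jacobi equations for a continuum of particles on the $d$-dimensional torus with arbitrary Lipschitz initial data, and we find the optimal rate. For convex, rearrangement-invariant Hamiltonians, Park obtained the rate $O(\e)$ when the data depend only on the mean configuration. We show that $O(\e)$ holds, without rearrangement invariance, whenever the data depend on finitely many linear functionals. For general data the rate is $O(\e^{1/3})$, and under convexity it is $O(\e^{(1+\alpha)/(3+\alpha)})$ for $C^{1,\alpha}$ data. A single convex, rearrangement-invariant Hamiltonian shows that all these rates are sharp, up to constants if $d\ge2$ and up to a logarithm if $d=1$. For mechanical Hamiltonians, the rate $O(\e)$ holds for all Lipschitz data if the interaction is convex in the law, and can fail otherwise.
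\end{abstract}

\maketitle

\section{Introduction}

We first recall what is known about rates of convergence. In finite dimensions, periodic homogenization of first-order Hamilton--Jacobi equations goes back to Lions, Papanicolaou, and Varadhan \cite{LPV}. Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $O(\e^{1/3})$. Recent examples, described in \cite[Section~1]{LWZ}, show that this rate is sharp for nonconvex Hamiltonians in dimension at least three. The convex case is different. After the partial results \cite{MTY,Cooperman}, Tran and Yu \cite{TY} obtained the optimal rate $O(\e)$ for all Lipschitz data in every finite dimension, using a curve-cutting lemma of Burago \cite{Burago}.

In infinite dimensions, well-posedness is due to Crandall and Lions \cite{CL1,CL2}. For systems of indistinguishable particles, Gomes and Nurbekyan \cite{GN} solved the convex cell problem, and Gangbo and Tudorascu \cite{GT} homogenized a class of action functionals. Rates have been obtained under two kinds of restriction. Ding, Ekren, Han, and Zitridis \cite{DEHZ} restrict the Hamiltonian. They prove the rate $O(\e)$ for data depending on the whole law when $H$ is the integral of a convex one-particle Hamiltonian, and $O(\sqrt\e)$ when a macroscopic interaction is added. Park restricts the data, which must depend only on the mean configuration. For general rearrangement-invariant Hamiltonians, the rate is then $O(\e^{1/3})$ \cite{Park1}, and it is $O(\e)$ under convexity \cite{Park2}.

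These results suggest that the rate $O(\e)$ might hold for convex Hamiltonians with neither restriction. We show that homogenization does hold in this generality, but that the optimal rate is $\e^{1/3}$. Thus, in contrast with finite dimensions, convexity does not improve the exponent for Lipschitz data. We also find the optimal exponent for each degree of smoothness of the data, and two wider settings in which the rate $O(\e)$ persists.

\subsection{Setting and Motivation}
We use the framework of \cite{GN,Park2}. Let $\lambda_0$ be Lebesgue measure on $I=[0,1]^d$, and put
\[
V:=L^2(I;\R^d),\qquad \Lambda:=L^2(I;\Z^d).
\]
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $V$, and $x^1,\dots,x^d$ for the components of $x\in V$ in the standard basis $\ee_1,\dots,\ee_d$. Let $\G$ be the group of measure-preserving Borel automorphisms of $I$. We study
\[
\mathrm{(CP)_\e}\qquad
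\begin{cases}
u^\e_t+H\left(\dfrac x\e,Du^\e\right)=0&\text{in }V\times(0,\infty),\\
u^\e(\cdot,0)=u_0&\text{on }V.
\end{cases}
\]
The hypotheses on $H:V\times V\to\R$ are numbered as in \cite{Park2}:
\begin{align*}
&\mathrm{(H1)}&&H(x+z,p)=H(x,p)\quad\text{for }z\in\Lambda;\\
&\mathrm{(H2)}&&H(x\circ g,p\circ g)=H(x,p)\quad\text{for }g\in\G;\\
&\mathrm{(H3)}&&|H(x,p)-H(y,p)|\le L_x(1+\|p\|)\|x-y\|,\\
&&&|H(x,p)-H(x,q)|\le L_R\|p-q\|\quad\text{for }\|p\|,\|q\|\le R;\\
&\mathrm{(H4)}&&\inf_{x}H(x,p)\to\infty\quad\text{as }\|p\|\to\infty;\\
&\mathrm{(H5)}&&H(x,\cdot)\text{ is convex}.
\end{align*}
Let $M$ be the orthogonal projection of $V$ onto the constant functions. The main theorem of \cite{Park2} gives an error $O(\e)$, uniformly on $V\times[0,\infty)$, under (H1)--(H5) and
\[
\mathrm{(I1)}\quad u_0=u_0\circ M,\qquad\qquad \mathrm{(I2)}\quad u_0\in C^1_b(V).
\]
Condition (I1) makes the limit equation finite-dimensional, but it excludes data as simple as a function of the second moment. Without it, the limit problem is posed on all of $V$:
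\[
\mathrm{(\overline{CP})}\qquad
\begin{cases}
u_t+\overline H(Du)=0&\text{in }V\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }V.
\end{cases}
\]
We construct $\overline H:V\to\R$ in Proposition~\ref{prop:Hbar}. On constant momenta it agrees with the effective Hamiltonian of \cite{Park1,Park2}.

\subsection{Main results}
Throughout, $u^\e$ and $u$ are the viscosity solutions of $\mathrm{(CP)_\e}$ and $\mathrm{(\overline{CP})}$. The first result needs neither convexity nor rearrangement invariance.

\begin{thm}\label{thm:general}
Assume \emph{(H1)}, \emph{(H3)} and \emph{(H4)}, and let $u_0$ be $K$-Lipschitz. There is $C$, depending only on $H$ and $K$, such that
\[
|u^\e(x,t)-u(x,t)|\le C\,t^{2/3}\e^{1/3}\qquad\text{for all }x\in V,\ t\ge0,\ \e>0.
\]
\end{thm}

For convex Hamiltonians there is a finer estimate.

\begin{thm}\label{thm:convex}
Assume \emph{(H1)} and \emph{(H3)--(H5)}, and let $u_0$ be $K$-Lipschitz. Let $\Pi$ be an orthogonal projection of finite rank $\kappa\ge0$. Suppose that, for some $A\ge0$ and $\beta\in[1,2]$,
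\begin{equation}\label{eq:I}
u_0(x+z)+u_0(x-z)-2u_0(x)\le A\|z\|^\beta\qquad\text{for }x\in V,\ z\in\ker\Pi.
\end{equation}
There is $C$, depending only on $H$ and $K$, such that for all $x\in V$, $t\ge0$ and $\e>0$,
\[
-C\e\le u^\e(x,t)-u(x,t)\le C(\kappa+1)\e+CA^{\frac2{2+\beta}}\bigl((\kappa+1)t^2\e\bigr)^{\frac\beta{2+\beta}}.
\]
\end{thm}

If $u_0=u_0\circ\Pi$, we may take $A=0$, and the error is at most $C(\kappa+1)\e$ for all times. The case $\Pi=M$ is \cite[Theorem~1.1]{Park2}, now without (H2). With $\Pi=0$, condition \eqref{eq:I} holds with $\beta=1$ for every Lipschitz datum, and with $\beta=1+\alpha$ when $Du_0$ is $\alpha$-H\"older continuous.

The central result is that these estimates are optimal, even under all of (H1)--(H5) and for data depending only on the second moment.

\begin{thm}\label{thm:sharp}
Put $\e_*=\e$ if $d\ge2$, and $\e_*=\e/|\log\e|$ if $d=1$. There are a Hamiltonian satisfying \emph{(H1)--(H5)} and constants $c,\e_0>0$ with the following property. For $\beta\in[1,2]$, the bounded Lipschitz datum $u_0(x)=1-\exp(-\|x\|^\beta)$ satisfies \eqref{eq:I} with $\Pi=0$ and $A=2$, and
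\[
\sup_{\|x\|\le2t}\bigl(u^\e(x,t)-u(x,t)\bigr)\ge c\,(t^2\e_*)^{\frac\beta{2+\beta}}
\qquad\text{for }0<\e<\e_0,\quad 1\le t\le\e_*^{-1/2}.
\]
\end{thm}

So in every dimension $d$ the optimal exponent is $1/3$ for Lipschitz data and $1/2$ for smooth data. For $\beta>1$ the datum satisfies (I2), and the choice $t=\e_*^{-1/2}$ shows that $\|u^\e-u\|_{L^\infty(V\times[0,\infty))}$ need not even tend to zero once (I1) is dropped. The term $(\kappa+1)\e$ also has the right order in $\kappa$; see Remark~\ref{rem:rank}.

Finally, we consider mechanical systems. Let $\mu_x\in\mathcal P(\T^d)$ be the law of $x$ modulo $\Z^d$, and let $\mathbf d_1$ denote the $1$-Wasserstein distance. If $\Phi:\mathcal P(\T^d)\to\R$ is $\mathbf d_1$-Lipschitz, then
\begin{equation}\label{eq:mech}
H(x,p)=\tfrac12\|p\|^2-\Phi(\mu_x)
\end{equation}
satisfies (H1)--(H5).

\begin{thm}\label{thm:mech}
Consider Hamiltonians \eqref{eq:mech} with $\mathbf d_1$-Lipschitz $\Phi$.
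\begin{enumerate}
\item[(a)] If $\Phi$ is convex under mixtures of measures and $u_0$ is $K$-Lipschitz, then $\|u^\e-u\|_{L^\infty(V\times[0,\infty))}\le C\e$, where $C$ depends only on $H$ and $K$.
\item[(b)] If $d\ge2$, there are $\Phi$, a bounded Lipschitz datum $u_0$ that is a smooth function of $\|x\|^2$, and a point $x_*\in L^\infty(I;\R^d)$ such that, for some $c>0$ and all small $\e$,
\[
u^\e(x_*,1)-u(x_*,1)\ge c\,\e^{2/3}|\log\e|^{-44}.
\]
\end{enumerate}
\end{thm}

Part (a) covers $\Phi(\mu)=\int U_1\,d\mu+\iint U_2(y-y')\,d\mu(y)\,d\mu(y')$ when $U_1,U_2$ are Lipschitz and $U_2$ is positive definite. Unlike in \cite{DEHZ}, the particles interact on the microscopic scale. We do not determine the best exponent within the class \eqref{eq:mech}, nor whether the logarithm in Theorem~\ref{thm:sharp} is needed when $d=1$.

Section~\ref{sec:sketch} collects the tools and outlines the arguments. Section~\ref{sec:general} constructs $\overline H$ and proves Theorem~\ref{thm:general}. Section~\ref{sec:surgery} compares the scales $\e$ and $\e/2$ by curve surgery. Theorems~\ref{thm:convex} and~\ref{thm:sharp} are proved in Section~\ref{sec:optimal}, and Theorem~\ref{thm:mech} in Section~\ref{sec:mech}.

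\section{Sketch of the proof}\label{sec:sketch}

The arguments of \cite{Park1,Park2} use the compactness of the quotient of $V$ by $\Lambda$ and $\G$. We need only the following bound, obtained by rounding each coordinate:
\begin{equation}\label{eq:round}
\text{every $x\in V$ is within distance $D_0:=\sqrt d/2$ of a point of $\Lambda$.}
\end{equation}

\subsection{The solution operators}
Assume (H1), (H3) and (H4). By \cite{CL1,CL2}, for Lipschitz data $f$ the problem $\mathrm{(CP)_\e}$ has a unique uniformly continuous viscosity solution $S^\e_tf$, and the comparison principle holds for uniformly continuous sub- and supersolutions. Hence $(S^\e_t)$ is an order-preserving semigroup. It commutes with the addition of constants and with translations by $\e\Lambda$.

We also use the standard Lipschitz estimate; see \cite[Proposition~2.5]{Park1}. If $f$ is $R$-Lipschitz, then $S^\e_tf(x)$ is $R'$-Lipschitz in $x$ and in $t$, where $R'$ depends only on $H$ and $R$. Indeed, $H$ is bounded for $\|p\|\le R$ by \eqref{eq:round}, so comparison bounds the time derivative, and (H4) then bounds the gradient.

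For Theorem~\ref{thm:general} we regard $S^\e_{t/n}$ as a monotone scheme for $\mathrm{(\overline{CP})}$, in the spirit of \cite{CL84}. After $n$ steps its error is $O(n\e+t/\sqrt n)$.

\subsection{The action and curve cutting}\label{sub:action}
Assume also (H5), and let $u_0$ be $K$-Lipschitz. As in \cite[Lemma~2.2]{Park2}, we replace $H$ by
\[
\max\Bigl\{\inf_{\|q\|\le R}\bigl(H(x,q)+L_R\|p-q\|\bigr),\ \tfrac12\|p\|^2-B\Bigr\},
\]
with $R$ and then $B$ large. This changes neither $u^\e$ nor its limit. We may therefore assume that $H$ and its Lagrangian $L(x,v):=\sup_p\{\ip pv-H(x,p)\}$ satisfy
\begin{equation}\label{eq:quad}
\bigl|H(x,p)-\tfrac12\|p\|^2\bigr|\le K_0,\qquad \bigl|L(x,v)-\tfrac12\|v\|^2\bigr|\le K_0 .
\end{equation}
The Hamiltonians in our examples satisfy \eqref{eq:quad} without modification.

All curves are absolutely continuous. A curve $\gamma$ has \emph{action} $\A(\gamma):=\int L(\gamma,\dot\gamma)\,ds$, \emph{energy} $\int\|\dot\gamma\|^2ds$ and \emph{displacement} $\int\dot\gamma\,ds$. With $T=t/\e$, the optimal control formula (see \cite[Section~2.1]{Park2}) reads
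\begin{equation}\label{eq:control}
u^\e(x,t)=\inf\bigl\{u_0(\e\gamma(0))+\e\A(\gamma):\ \gamma:[0,T]\to V,\ \gamma(T)=x/\e\bigr\}.
\end{equation}
The constant curve gives $u^\e(x,t)\le u_0(x)+K_0t$. So a curve whose cost is within $t$ of the infimum satisfies $\int_0^T(\frac12\|\dot\gamma\|^2-K\|\dot\gamma\|)\,ds\le(2K_0+1)T$, and therefore
\begin{equation}\label{eq:energy}
\int_0^T\|\dot\gamma\|^2ds\le E_0T,\qquad E_0:=4(K^2+2K_0+1).
\end{equation}

As in \cite{TY,Park2}, we cut curves with the following lemma.

\begin{lem}[Burago \cite{Burago}]\label{lem:burago}
If $\xi:[a,b]\to\R^m$ is continuous, there are at most $(m+1)/2$ nonoverlapping subintervals on which the increments of $\xi$ add up to $(\xi(b)-\xi(a))/2$.
\end{lem}

This lemma can halve only a finite-dimensional projection of the displacement. We apply it on each of $n$ blocks and then distribute the halves so that the remaining errors cancel in the Hilbert norm. The gluing costs $O(n(\kappa+1)\e)$, and the starting point moves by $O(t/\sqrt n)$ along $\ker\Pi$. Optimizing in $n$ gives Theorem~\ref{thm:convex}.

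\subsection{The obstruction}
The lower bounds use an idea from Hedlund's example \cite{Hedlund}: each cheap velocity is available only in its own tunnel, and changing tunnels is costly. We build $n$ tunnels whose velocities differ by orthonormal vectors. A curve aiming at the average velocity either visits half of the tunnels, at a cost of order $n\e$, or misses its target by a distance of order $t/\sqrt n$. The difficulty is to achieve this under (H2). We use velocities concentrated on sets of very different measures, which stay almost orthogonal under every rearrangement, together with a drift that penalizes relabeling.

\section{The effective Hamiltonian and the rate for Lipschitz data}\label{sec:general}

In this section we assume only (H1), (H3) and (H4). Constants $C_R$ depend only on $H$ and $R$.

\subsection{The effective Hamiltonian}
Write $\ell_p(x)=\ip px$.

\begin{prop}\label{prop:Hbar}
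There is a unique function $\overline H:V\to\R$ such that
\begin{equation}\label{eq:affine}
|S^\e_t\ell_p-\ell_p+t\overline H(p)|\le C_R\,\e\qquad\text{for }\|p\|\le R,\ t\ge0,\ \e>0.
\end{equation}
It is coercive, and Lipschitz on bounded sets.
\end{prop}

\begin{proof}
By scaling we may take $\e=1$. The function $S^1_t\ell_p-\ell_p$ is $\Lambda$-periodic and $C_R$-Lipschitz. By \eqref{eq:round}, its supremum $b^+(t)$ and infimum $b^-(t)$ differ by at most $C_R$. By comparison, $b^+$ is subadditive and $b^-$ is superadditive, and both are continuous. Fekete's lemma shows that $b^\pm(t)/t$ have a common limit $-\overline H(p)$, and that $b^-(t)\le-t\overline H(p)\le b^+(t)$. This proves \eqref{eq:affine}, which clearly determines $\overline H$.

The function $\ell_p-t\inf_xH(x,p)$ is a supersolution, so $\overline H(p)\ge\inf_xH(x,p)$. For $\|p\|,\|q\|\le R$, the function $S^1_t\ell_p+\ell_{q-p}+C_Rt\|p-q\|$ is a supersolution by (H3), and its initial value is $\ell_q$. Hence $\overline H(p)-\overline H(q)\le C_R\|p-q\|$.
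\end{proof}

If $H(y,p+Dv)=c$ has a bounded Lipschitz solution, then comparison with $\ell_p+v-ct$ gives $c=\overline H(p)$. Thus $\overline H$ extends the effective Hamiltonian of \cite{Park1,Park2}. Since $\overline H$ satisfies (H1), (H3) and (H4), it generates a semigroup, which we denote by $S^0_t$. This semigroup commutes with all translations, and \eqref{eq:affine} holds for $\e=0$ as well.

\subsection{Comparison of the two semigroups}

\begin{lem}\label{lem:consistent}
Let $\phi$ be $R$-Lipschitz, with $1/\delta$-Lipschitz gradient. Then
\[
|S^\e_\tau\phi-S^0_\tau\phi|\le C_R(\e+\tau^2/\delta)\qquad\text{for all }\tau,\e>0.
\]
\end{lem}

\begin{proof}
We first check the finite speed of propagation. Let $f,g$ be $R$-Lipschitz. Let $c$ be a Lipschitz constant in $p$ for both $H$ and $\overline H$ on $\{\|p\|\le R'+2R\}$. We claim that, for all $\e\ge0$,
\begin{equation}\label{eq:speed}
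|S^\e_\tau f(x)-S^\e_\tau g(x)|\le\sigma:=\sup_{\|y-x\|\le c\tau}|f(y)-g(y)|.
\end{equation}
For $\eta>0$ put $\theta(r)=\frac12\bigl(r+\sqrt{r^2+\eta^2}\bigr)$ and
\[
\psi(y,s)=2R\,\theta\Bigl(\sqrt{\|y-x\|^2+\eta^2}+c(s-\tau)\Bigr).
\]
Then $\|D\psi\|\le2R$ and $\psi_s\ge c\|D\psi\|$. Hence $S^\e_sg+\sigma+\psi$ is a supersolution, and it lies above $f$ at $s=0$. Applying comparison at $(x,\tau)$, letting $\eta\to0$ and exchanging $f$ and $g$ proves \eqref{eq:speed}.

Now take $f=\phi$, and let $g$ be the affine function tangent to $\phi$ at $x$. By \eqref{eq:speed} and \eqref{eq:affine},
\[
\bigl|S^\e_\tau\phi(x)-\phi(x)+\tau\overline H(D\phi(x))\bigr|\le C_R\e+\frac{c^2\tau^2}{2\delta}\qquad\text{for all }\e\ge0.
\]
The lemma follows.
\end{proof}

Define the sup- and inf-convolutions
\[
f^\delta(x)=\sup_z\Bigl\{f(x+z)-\frac{\|z\|^2}{2\delta}\Bigr\},\qquad f_\delta=-(-f)^\delta .
\]
They preserve order and Lipschitz bounds, and they satisfy $(f^\delta)^\delta=f^{2\delta}$ and $(f_\delta)^\delta\le f\le(f^\delta)_\delta$. By the theorem of Lasry and Lions \cite{LL}, if $f$ is bounded and Lipschitz, then $(f^{2\delta})_\delta$ has a $1/\delta$-Lipschitz gradient. We use this to insert a $C^{1,1}$ function between two solutions, as in Bernard's proof of Ilmanen's lemma \cite{Bernard}.

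\begin{lem}\label{lem:step}
Let $(S,S')$ be either $(S^\e_\tau,S^0_\tau)$ or $(S^0_\tau,S^\e_\tau)$. If $f,g$ are bounded and $R$-Lipschitz and $f^{2\delta}\le g$, then
\[
(Sf)^{2\delta}\le S'g+C_R(\e+\tau^2/\delta).
\]
\end{lem}

\begin{proof}
Every $z\in V$ is within $D_0\e$ of $\e\Lambda$. So on $R$-Lipschitz functions $h$, the operators $S$ and $S'$ commute with every translation up to an error $C_R\e$. Since $h(\cdot+z)-\|z\|^2/(2\delta)\le h^\delta$ for all $z$, it follows that
\[
(Sh)^\delta\le S(h^\delta)+C_R\e,\qquad (S'h)^\delta\le S'(h^\delta)+C_R\e .
\]
Put $\phi=(f^{2\delta})_\delta$ and $\omega=\e+\tau^2/\delta$. Then $f^\delta\le\phi$ and $\phi^\delta\le f^{2\delta}\le g$. Using Lemma~\ref{lem:consistent} in the second inequality, we obtain
\[
(Sf)^{2\delta}\le(S\phi)^\delta+C_R\e\le(S'\phi)^\delta+C_R\omega\le S'(\phi^\delta)+C_R\omega\le S'g+C_R\omega.\qedhere
\]
\end{proof}

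\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $x$ and $t>0$. By \eqref{eq:speed}, truncating $u_0$ at a high level changes neither $u^\e(x,t)$ nor $u(x,t)$. We may thus assume that $u_0$ is bounded. Both solutions are $R$-Lipschitz, with $R$ depending only on $H$ and $K$. Start from $(u_0)^{2\delta}\le u_0+K^2\delta$ and apply Lemma~\ref{lem:step} $n$ times with $\tau=t/n$, for each of the two choices of $(S,S')$. This gives
\[
|u^\e(x,t)-u(x,t)|\le K^2\delta+C\Bigl(n\e+\frac{t^2}{n\delta}\Bigr).
\]
If $t\ge\e$, take $n=\lceil(t/\e)^{2/3}\rceil$ and $\delta=t/\sqrt n$. If $t<\e$, the Lipschitz bound in time gives $|u^\e-u|\le Ct\le Ct^{2/3}\e^{1/3}$.
\end{proof}

\section{Almost-subadditivity and almost-superadditivity}\label{sec:surgery}

We now work in the setting of Section~\ref{sub:action}. We state both dyadic estimates directly for the solutions.

\subsection{Almost-subadditivity}
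The next lemma is the gluing construction of \cite{TY,Park2}, carried out with lattice translations alone. We need its cost to be linear in the number of pieces.

\begin{lem}\label{lem:glue}
Let $N$ curves have total duration $T=t/\e$, total displacement $z$, total action $\A$, and total energy at most $ET$. Then, for every $x\in V$,
\[
u^\e(x,t)\le u_0(x-\e z)+\e\A+C(1+E)N\e,
\]
where $C$ depends only on $d$ and $K_0$.
\end{lem}

\begin{proof}
Put $y=x/\e-z$. By \eqref{eq:control}, it suffices to join $y$ to $y+z$ in time $T$ with action at most $\A+C(1+E)N$. If $T<2N$, the straight segment will do, because its action is at most $(E/2+K_0)T$ while $\A\ge-K_0T$.

Suppose that $T\ge2N$, and place the parameter intervals of the pieces end to end in $[0,T]$. This interval contains at least $T/(4N)$ nonoverlapping intervals of length $2N$, and one of them carries energy at most $4EN$. Run through it at double speed. This saves time $N$, and by \eqref{eq:quad} it adds at most $(4E+3K_0)N$ to the action.

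Let $z_j$ be the displacement of the $j$th piece. Translate that piece by an element of $\Lambda$ so that it starts within $D_0$ of $y+\sum_{l<j}z_l$. It then ends within $D_0$ of $y+\sum_{l\le j}z_l$, and its action is unchanged. There remain $N+1$ gaps, including those at $y$ and $y+z$, each of length at most $2D_0$. Cross each gap along a segment in time $N/(N+1)$. Each segment has action at most $4D_0^2+K_0$, and the total duration is again $T$.
\end{proof}

\begin{prop}\label{prop:sub}
We have $u^{\e/2}\le u^\e+C\e$, where $C$ depends only on $H$ and $K$.
\end{prop}

\begin{proof}
Let $\gamma$ be a near minimizer in \eqref{eq:control}, with displacement $z$. By \eqref{eq:energy}, Lemma~\ref{lem:glue} applies at scale $\e/2$ to two copies of $\gamma$. It gives $u^{\e/2}(x,t)\le u_0(x-\e z)+\e\A(\gamma)+C\e$.
\end{proof}

\subsection{Almost-superadditivity}

\begin{prop}\label{prop:super}
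Under the assumptions of Theorem~\ref{thm:convex}, for every integer $n\ge1$,
\[
u^\e(x,t)\le u^{\e/2}(x,t)+Cn(\kappa+1)\e+CA\bigl(t/\sqrt n\bigr)^\beta,
\]
where $C$ depends only on $H$ and $K$.
\end{prop}

\begin{proof}
Put $T=t/\e$. Let $\gamma:[0,2T]\to V$ be a near minimizer for $u^{\e/2}(x,t)$, with displacement $2z$. Its cost is $u_0(x-\e z)+\frac\e2\A(\gamma)$, and its energy is at most $2E_0T$.

Divide $[0,2T]$ into $n$ equal blocks $B_j$. On each block apply Lemma~\ref{lem:burago} to the path $s\mapsto(\Pi\gamma(s),s)$, which lies in a space of dimension $\kappa+1$. This splits $B_j$ into two sets $B_j^\pm$ of measure $T/n$, each a union of at most $\kappa+2$ intervals, such that
\[
Y_j:=\frac12\Bigl(\int_{B_j^+}\dot\gamma\,ds-\int_{B_j^-}\dot\gamma\,ds\Bigr)\in\ker\Pi .
\]
Exchanging $B_j^+$ and $B_j^-$ changes the sign of $Y_j$. We can therefore arrange, one block at a time, that $\ip{Y_1+\dots+Y_{j-1}}{Y_j}\le0$. By the Cauchy--Schwarz inequality, $Y:=\sum_jY_j$ then satisfies
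\[
\|Y\|^2\le\sum_j\|Y_j\|^2\le\frac T{2n}\int_0^{2T}\|\dot\gamma\|^2ds\le\frac{E_0T^2}n .
\]
For each sign, the restriction of $\gamma$ to $\bigcup_jB_j^\pm$ consists of at most $n(\kappa+2)$ pieces, with total duration $T$ and total displacement $z\pm Y$. Let $\A^\pm$ be their total action. Lemma~\ref{lem:glue} gives
\[
u^\e(x,t)\le u_0(x-\e z\mp\e Y)+\e\A^\pm+Cn(\kappa+1)\e .
\]
Average these two inequalities, and use $\A^++\A^-=\A(\gamma)$ and \eqref{eq:I}.
\end{proof}

\section{The optimal convergence rate}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
In Proposition~\ref{prop:super}, let $n$ be the least positive integer with $n\ge\bigl(At^\beta/((\kappa+1)\e)\bigr)^{2/(2+\beta)}$. Together with Proposition~\ref{prop:sub}, this yields
\[
-C\e\le u^\e(x,t)-u^{\e/2}(x,t)\le C(\kappa+1)\e+CA^{\frac2{2+\beta}}\bigl((\kappa+1)t^2\e\bigr)^{\frac\beta{2+\beta}} .
\]
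Replace $\e$ by $2^{-j}\e$ and sum over $j\ge0$. The bounds form geometric series with ratio at most $2^{-1/3}$, and $u^{2^{-j}\e}\to u$ by Theorem~\ref{thm:general}.
\end{proof}

\subsection{Construction of the example}
We first define the velocities. Choose disjoint sets $I_k\subset I$ with $\lambda_0(I_k)=100^{-k}$, $k\ge3$, and put $f_k=10^k\mathbf 1_{I_k}\ee_1$. These vectors are orthonormal, and
\begin{equation}\label{eq:fk}
\|f_k\|_{L^1}=10^{-k},\qquad 0\le\ip{f_k}{f_l\circ g}\le10^{-|k-l|}\quad\text{for }g\in\G .
\end{equation}
Let $i_1$ be the first coordinate of the label $i\in I$. Define the drift $a\in V$ by $a(i)=i_1\ee_1$ if $d\ge2$, and $a=0$ if $d=1$. In both cases $|a|\le1$ and $a^d=0$.

Next we define the tunnels. For $n\in\{2,4,8,\dots\}$ put
\[
N_n=\{n+1,\dots,2n\},\qquad m=m_n=\lceil8\log n\rceil .
\]
The sets $N_n$ partition $\{3,4,\dots\}$. There are words $\omega^k\in\{0,1\}^m$, $k\in N_n$, any two of which differ in at least $m/4$ places. This is the Gilbert--Varshamov argument: by Hoeffding's inequality, a Hamming ball of radius $m/4$ contains at most $e^{-m/8}2^m\le2^m/n$ words, so a maximal separated family has at least $n$ members. For $k\in N_n$, $0\le j<m$ and $j/m\le i_1<(j+1)/m$, set
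\[
y_k(i)=\begin{cases}\omega^k_j\dist(mi_1,\Z)\,\ee_d&\text{if }d\ge2,\\ (j+\omega_j^k/2)/m&\text{if }d=1.\end{cases}
\]
We measure distances by
\begin{align*}
\varrho(x,y)&=\int_I\dist(x^d-y^d,\Z)\,d\lambda_0,\\
\varrho_n(x,y)&=\inf_{g\in\G}\bigl\{\varrho(x,y\circ g)+m\|a-a\circ g\|\bigr\}.
\end{align*}
Both are pseudometrics, because $\G$ is a group of isometries for $\varrho$ and for $\|\cdot\|$. Moreover, $\varrho_n(x,y)\le\varrho(x,y)\le\|x^d-y^d\|_{L^1}$.

\begin{lem}\label{lem:sep}
Put $\delta_n=1/16$ if $d\ge2$, and $\delta_n=1/(8m)$ if $d=1$. Then $\varrho_n(y_k,y_l)\ge\delta_n$ for distinct $k,l\in N_n$.
\end{lem}

\begin{proof}
Let $d\ge2$. The function $\dist(\cdot,\Z)$ has mean $1/4$, so $\varrho(y_k,y_l)\ge1/16$. Since $y_l$ is an $m$-Lipschitz function of $i_1$, we have $\varrho(y_l,y_l\circ g)\le m\|a-a\circ g\|$. The triangle inequality gives the claim.

Let $d=1$. On each cell where $\omega^k_j\ne\omega_j^l$, the value of $y_k$ is at distance at least $1/(2m)$, modulo $1$, from every value of $y_l$. These cells have total measure at least $1/4$.
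\end{proof}

The Hamiltonian of Theorem~\ref{thm:sharp} is $H(x,p)=\max\{H_0(x,p),\frac12\|p\|^2-2\}$, where
\begin{equation}\label{eq:H0}
H_0(x,p)=\sup_{l\ge3,\ g\in\G}\Bigl\{\ip p{(a+f_l)\circ g}-\varrho(x,y_l\circ g)-10^{-l}\Bigr\}.
\end{equation}
The function $H_0$ is periodic, rearrangement invariant and convex in $p$. It is $1$-Lipschitz in $x$, $2$-Lipschitz in $p$, and at most $2\|p\|$. Hence $H$ satisfies (H1)--(H5), and \eqref{eq:quad} holds with $K_0=2$. Put
\[
v_n=a+\frac1n\sum_{k\in N_n}f_k,\qquad p_J=a+\frac1{\sqrt n}\sum_{k\in J}f_k\quad\text{for }J\subset N_n .
\]
These vectors have norm at most $2$.

\begin{lem}\label{lem:L}
For all sufficiently large $n$, the Lagrangian has the following properties.
\begin{enumerate}
\item[(i)] $L\bigl(y_k+s(a+f_k),a+f_k\bigr)\le10^{-n}$ for $k\in N_n$ and $s\in\R$.
\item[(ii)] $L(x,v)\ge\|v^d\|_{L^1}$ for all $x,v\in V$.
\item[(iii)] If $|J|\ge n/2$ and $\varrho_n(x,y_k)\ge\delta_n/4$ for all $k\in J$, then
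\[
L(x,v)\ge\ip{p_J}{v-v_n}+\frac1{4\sqrt n}\qquad\text{for all }v\in V.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:H0}, $L(x,a+f_k)\le\varrho(x,y_k)+10^{-k}$. At the given point $x$ we have $x^d=y_k^d$ outside $I_k$, so $\varrho(x,y_k)\le100^{-k}$.

(ii) Take $p=\operatorname{sgn}(v^d)\ee_d$. Since $a^d=0$, \eqref{eq:fk} gives $H(x,p)\le0$. Hence $L(x,v)\ge\ip pv=\|v^d\|_{L^1}$.

(iii) We have $\ip a{a\circ g}=\|a\|^2-\frac12\|a-a\circ g\|^2$ and $\sum_{k\ne l}10^{-|k-l|}\le2/9$. So \eqref{eq:fk} gives, for all $l$ and $g$,
\[
\ip{p_J}{(a+f_l)\circ g}\le\|a\|^2-\tfrac12\|a-a\circ g\|^2+10^{-l}+\frac{10^{-n}+2/9+\mathbf 1_J(l)}{\sqrt n}.
\]
If $l\in J$, then either $\varrho(x,y_l\circ g)\ge\delta_n/8$ or $\|a-a\circ g\|\ge\delta_n/(8m)$. As $m=O(\log n)$, in both cases
\[
\varrho(x,y_l\circ g)+\tfrac12\|a-a\circ g\|^2\ge\frac{\delta_n^2}{128m^2}\ge\frac1{\sqrt n}
\]
for large $n$. Therefore $H(x,p_J)\le\|a\|^2+1/(4\sqrt n)$. On the other hand, $\ip a{f_k}\ge0$, so
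\[
\ip{p_J}{v_n}\ge\|a\|^2+|J|n^{-3/2}\ge\|a\|^2+\frac1{2\sqrt n}.
\]
The claim follows from $L(x,v)\ge\ip{p_J}v-H(x,p_J)$.
\end{proof}

\subsection{Optimality of the convergence rate}
Let $\Pi_n$ be the orthogonal projection onto the span of $a$ and the vectors $f_k$, $k\in N_n$.

\begin{prop}\label{prop:lower}
Let $u_0\ge0$ be Lipschitz with $u_0(0)=0$. Let $n$ be a large power of two, let $t,\e>0$, and put $r=t/(16\sqrt n)$. Then
\[
u^\e(tv_n,t)-u(tv_n,t)\ge\min\Bigl\{\frac{n\delta_n\e}4,\ 2r,\ \inf_{\|\Pi_nz\|\ge r}u_0(z)\Bigr\}-10^{-n}t .
\]
\end{prop}

\begin{proof}
Put $T=t/\e$. Apply Lemma~\ref{lem:glue} to the $n$ lines of Lemma~\ref{lem:L}(i), each followed for time $T/n$. This gives $u^\e(tv_n,t)\le10^{-n}t+Cn\e$ for every $\e$. Hence $u(tv_n,t)\le10^{-n}t$.

Now let $\gamma:[0,T]\to V$ be any curve with $\gamma(T)=Tv_n$, and put $z=\e\gamma(0)$. Both terms of its cost $u_0(z)+\e\A(\gamma)$ are nonnegative. Let $J$ be the set of $k\in N_n$ such that $\varrho_n(\gamma(s),y_k)\ge\delta_n/4$ for all $s$.

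Suppose that $|J|<n/2$. Then $\gamma$ comes within $\delta_n/4$ of at least $n/2+1$ of the points $y_k$, $k\in N_n$. By Lemma~\ref{lem:sep}, it passes through $n/2+1$ points at mutual $\varrho_n$-distance at least $\delta_n/2$. Lemma~\ref{lem:L}(ii) gives
\[
\A(\gamma)\ge\int_0^T\|\dot\gamma^d\|_{L^1}\,ds\ge\frac{n\delta_n}4 .
\]

Suppose that $|J|\ge n/2$. Integrating Lemma~\ref{lem:L}(iii) along $\gamma$ gives
\[
\e\A(\gamma)\ge4r-\ip{p_J}z\ge4r-2\|\Pi_nz\| .
\]
So either $\|\Pi_nz\|\ge r$ or $\e\A(\gamma)\ge2r$. In every case the cost is at least the stated minimum, and \eqref{eq:control} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The datum is bounded and $2$-Lipschitz. By the parallelogram law and the concavity of $s^{\beta/2}$,
\[
\tfrac12\bigl(\|x+z\|^\beta+\|x-z\|^\beta\bigr)\le(\|x\|^2+\|z\|^2)^{\beta/2}\le\|x\|^\beta+\|z\|^\beta .
\]
The function $1-e^{-s}$ is concave, increasing and $1$-Lipschitz on $[0,\infty)$. Hence \eqref{eq:I} holds with $\Pi=0$ and $A=2$.

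Let $1\le t\le\e_*^{-1/2}$, and put
\[
\nu=(t^\beta/\e_*)^{\frac2{2+\beta}},\qquad \Theta=(t^2\e_*)^{\frac\beta{2+\beta}}=\nu\e_*=(t/\sqrt\nu)^\beta .
\]
Then $\e_*^{-1/2}\le\nu\le\e_*^{-1}$ and $1/\nu\le\Theta\le1$. Apply Proposition~\ref{prop:lower} with the power of two $n\in[\nu,2\nu)$, which is large when $\e$ is small. Since $m_n\le C|\log\e|$, we have $n\delta_n\e\ge c\Theta$. Also $1\ge r\ge r^\beta\ge c\Theta$, and $u_0(z)\ge r^\beta/2$ when $\|z\|\ge r$. So the minimum in Proposition~\ref{prop:lower} is at least $c\Theta$. Finally, $10^{-n}t\le10^{-n}n^{3/2}\Theta$, which is negligible for large $n$.
\end{proof}

\begin{rem}\label{rem:rank}
Let $d\ge2$ and $u_0(x)=\min\{\|\Pi_nx\|,1\}$. This datum is $1$-Lipschitz and satisfies \eqref{eq:I} with $A=0$ and $\kappa=n+1$. For large $n$, $\e\le1/n$ and $t=n^{3/2}\e$, Proposition~\ref{prop:lower} gives an error of at least $n\e/128$. Hence the term $(\kappa+1)\e$ in Theorem~\ref{thm:convex} has the optimal order in $\kappa$.
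\end{rem}

\section{Mechanical Hamiltonians}\label{sec:mech}

Here $L(x,v)=\frac12\|v\|^2+\Phi(\mu_x)$. We identify a curve of finite energy with an element of $L^2(I;H^1([0,T];\R^d))$, that is, with its family of particle paths.

\subsection{Convex interactions}

\begin{proof}[Proof of Theorem~\ref{thm:mech}(a)]
By Proposition~\ref{prop:sub} and summation over dyadic scales, it suffices to prove that $u^\e\le u^{\e/2}+C\e$. If $T=t/\e\le2(d+2)$, this follows from the Lipschitz bound in time. Otherwise, let $\gamma:[0,2T]\to V$ be a near minimizer for $u^{\e/2}(x,t)$, with displacement $2z$. We approximate it by a curve with finitely many distinct particle paths, still called $\gamma$, changing its action, energy and displacement by at most $1$.

Let $\xi$ be one of these paths, and write its energy as $E_\xi T$. The average of $E_\xi$ over the labels is bounded, by \eqref{eq:energy}. Lemma~\ref{lem:burago}, applied to $(\xi(s),s)$, splits $\xi$ into two families of at most $d+2$ pieces. Each family has duration $T$ and half of the displacement of $\xi$. Glue each family in $\R^d$ as in the proof of Lemma~\ref{lem:glue}, moving the end of the last segment by at most $D_0$ so that the total displacement lies in $\Z^d$.

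We obtain paths $\xi^\pm:[0,T]\to\R^d$ that are closed on $\T^d$. The sum of their energies exceeds the energy of $\xi$ by at most $C(1+E_\xi)$. The reparametrized intervals and the segments have bounded total duration. Hence the sum of the occupation measures of $\xi^\pm$ on $\T^d$ differs from that of $\xi$ by at most $C$ in total variation.

Extend $\xi^\pm$ to $\R$ with $T$-periodic velocity. Divide the labels that followed $\xi$ into $2n$ sets of equal measure, and assign to them the paths $s\mapsto\xi^\pm(s+jT/n)$, $0\le j<n$. Doing this for every $\xi$ defines a curve $\widetilde\gamma:[0,T]\to V$. Its displacement is within $D_0+1$ of $z$, and its energy exceeds half of that of $\gamma$ by at most $C$.

As $n\to\infty$, the law $\mu_{\widetilde\gamma(s)}$ converges in $\mathbf d_1$, uniformly in $s$, to the average of the normalized occupation measures of the paths $\xi^\pm$. This limit is within $C/T$ of $\overline\mu=\frac1{2T}\int_0^{2T}\mu_{\gamma(s)}\,ds$. For large $n$, Jensen's inequality therefore gives
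\[
\int_0^T\Phi(\mu_{\widetilde\gamma(s)})\,ds\le T\Phi(\overline\mu)+C\le\frac12\int_0^{2T}\Phi(\mu_{\gamma(s)})\,ds+C .
\]
Thus $\A(\widetilde\gamma)\le\frac12\A(\gamma)+C$. Lemma~\ref{lem:glue} with $N=1$ yields $u^\e(x,t)\le u_0(x-\e z)+\frac\e2\A(\gamma)+C\e$, as required.
\end{proof}

\subsection{A nonconvex interaction}
Let $d\ge2$. In this example, the law of the last coordinate selects the potential that acts on the first coordinate.

For $k\ge3$, double each binary digit of $k$ and append $01$. The resulting words $\sigma^k$ have length $O(\log k)$, and none is a prefix of another. Pad them with zeros. Let $\nu_k\in\mathcal P(\T)$ be the measure obtained by placing mass $1/(j(j+1))$ at $\sigma^k_j/(2j)$ for each $j\ge1$. If $k\ne l$, the two words differ at some place $j\le C\log\min\{k,l\}$. One of the two measures then has an atom of mass $1/(j(j+1))$ at distance at least $1/(2j(j+1))$ from the support of the other. So, for a small constant $c_0\in(0,1)$,
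\begin{equation}\label{eq:nusep}
\mathbf d_1(\nu_k,\nu_l)\ge3\max\{\eta_k,\eta_l\}\quad\text{for }k\ne l,\qquad \eta_k:=c_0(\log k)^{-4}.
\end{equation}

Put $\alpha_k=\eta_k^{3/2}/20$ and $W(\xi)=\frac94\dist(\xi,\Z)$, so that $\int_0^1\sqrt{2W}\,d\xi=1$. We use the classical formula \cite{LPV} for the effective Hamiltonian $h_k$ of $\frac12q^2-\alpha_k^2W(\xi)$. For $0\le q\le\alpha_k$, set $h_k(q)=0$ and $b_k(\xi,q)=q\sqrt{2W(\xi)}$. For $q>\alpha_k$, define $h_k(q)>0$ and $b_k$ by
\[
b_k(\xi,q)=\sqrt{2h_k(q)+2\alpha_k^2W(\xi)},\qquad\int_0^1b_k(\xi,q)\,d\xi=q .
\]
The function $\psi_k(\xi,q)=\int_0^\xi(b_k(\xi',q)-q)\,d\xi'$ is periodic in $\xi$, and $|\psi_k|\le\frac32\alpha_k$. Along any scalar path, Young's inequality gives
\begin{equation}\label{eq:young}
\tfrac12\dot\xi^2+\alpha_k^2W(\xi)\ge q\dot\xi-h_k(q)+\frac d{ds}\psi_k(\xi,q).
\end{equation}
We have $\frac12q^2-\frac98\alpha_k^2\le h_k(q)\le\frac12q^2$. For $q>\alpha_k$, direct integration gives
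\begin{equation}\label{eq:hprime}
h_k'(q)=\Bigl(\int_0^1\frac{d\xi}{b_k(\xi,q)}\Bigr)^{-1}=\frac12\Bigl(\sqrt{2h_k(q)}+\sqrt{2h_k(q)+\tfrac94\alpha_k^2}\Bigr).
\end{equation}
Thus $h_k$ is convex, $0\le h_k'\le2$ on $[0,1]$, and $h_k'$ jumps by $\frac34\alpha_k$ at $\alpha_k$. Differentiating \eqref{eq:hprime} and using $h_k(q)\ge\frac34\alpha_k(q-\alpha_k)$, we get $h_k''(q)\le1+(q-\alpha_k)^{-1/2}$ for $q>\alpha_k$. Consequently,
\begin{equation}\label{eq:hsecond}
\int_Sh_k''\,dq\le3|S|^{1/2}\qquad\text{for measurable }S\subset[0,1]\setminus\{\alpha_k\}.
\end{equation}
We also put $h_\infty(q)=q^2/2$, which satisfies the same bound for all $S\subset[0,1]$. Let $c_k=\int_0^1h_k\,dq$ for $3\le k\le\infty$, so that $c_\infty=1/6$.

Let $\rho_k(x)$ be the $\mathbf d_1$-distance from the law of $x^d$ modulo $1$ to $\nu_k$. Define
\[
\Phi_k(x)=\alpha_k^2\int_IW(x^1)\,d\lambda_0+c_k,\qquad\Phi(\mu_x)=\inf_{3\le k<\infty}\bigl\{\Phi_k(x)+\rho_k(x)\bigr\}.
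\]
Then $\Phi$ is nonnegative and $\mathbf d_1$-Lipschitz. Since $|\Phi_k-\frac16|\le\frac98\alpha_k^2\le\eta_k/2$, we have $\Phi(\mu_x)\ge\frac16$ unless $\rho_k(x)<\eta_k/2$ for some $k$. By \eqref{eq:nusep}, the sets $\{\rho_k<\eta_k\}$ are disjoint, and $\Phi=\Phi_k+\rho_k$ on the $k$th of them. We say that a curve \emph{visits} $k$ if it meets $\{\rho_k<\eta_k/2\}$.

\begin{lem}\label{lem:visit}
Let $\gamma:[0,T]\to V$ have finite energy, and let $\mathcal V$ be the set of indices it visits. Let $q:I\to[0,1]$ be measurable, and suppose that $\int_Ih_k(q)\,d\lambda_0-c_k\le G$ for all $k\in\mathcal V\cup\{\infty\}$. Then
\[
\A(\gamma)\ge\ip{q\ee_1}{\gamma(T)-\gamma(0)}-GT+\sum_{k\in\mathcal V}\alpha_k-1 .
\]
\end{lem}

\begin{proof}
Put $F=L(\gamma,\dot\gamma)-\ip{q\ee_1}{\dot\gamma}+G$. The hypothesis for $k=\infty$ gives $F\ge\Phi(\mu_\gamma)-\frac16$. Consider, for all $k$, those components $O$ of $\{s:\rho_k(\gamma(s))<\eta_k\}$ on which $\rho_k(\gamma)$ takes a value below $\eta_k/2$. These intervals are disjoint, each $k\in\mathcal V$ has at least one, and $F\ge0$ outside their union.

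On such an interval $O$, the function $\rho=\rho_k(\gamma)$ satisfies $|\dot\rho|\le\|\dot\gamma^d\|_{L^2}$. Applying \eqref{eq:young} to the first coordinate of each particle, we obtain
\[
\int_OF\,ds\ge-3\alpha_k+\int_O\bigl(\tfrac12\dot\rho^2+\rho\bigr)\,ds .
\]
If $O\ne[0,T]$, then $\rho=\eta_k$ at an endpoint of $O$. The last integral is then at least $\int_{\eta_k/2}^{\eta_k}\sqrt{2\rho}\,d\rho\ge10\alpha_k$, and we sum over the intervals. If $O=[0,T]$, then $\mathcal V=\{k\}$, and it suffices to note that $-3\alpha_k\ge\alpha_k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mech}(b)]
Choose weights $\theta_k$, $k\ge3$, proportional to $1/(k\log^2k)$ and with sum $1$. Put
\[
p_*=i_1\ee_1,\qquad v_*=\sum_k\theta_kh_k'(i_1)\ee_1,\qquad x_*=p_*+v_* .
\]
Then $|x_*|\le3$. Let $u_0\ge0$ be a smooth function of $\|x\|^2$ that equals $\frac12\|x\|^2$ for $\|x\|\le6$ and is constant for $\|x\|\ge7$. Set $U=\frac12\|p_*\|^2+\ip{p_*}{v_*}$, so that $U\le2$.

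\medskip\noindent\textbf{Step 1.} We show that $u(x_*,1)\le U$. For each $k$, define a curve in which only the first coordinate moves and the last coordinate has law $\nu_k$. The first coordinate of particle $i$ starts at $0$. It stays there if $i_1\le\alpha_k$, and it solves $\dot\xi=b_k(\xi,i_1)$ otherwise. All speeds are at most $2$, and equality holds in \eqref{eq:young} with $q=i_1$. By \eqref{eq:hprime}, the displacement in time $s$ is $sh_k'(i_1)\ee_1+O(1)$. By the definition of $c_k$, the action is $s\ip{p_*}{h_k'(i_1)\ee_1}+O(1)$. Apply Lemma~\ref{lem:glue} to the curves with $k\le N$, with durations proportional to $\theta_k$. Letting $\e\to0$ and then $N\to\infty$ proves the claim.

\medskip\noindent\textbf{Step 2.} Let $\gamma$ be a curve of finite energy that is admissible in \eqref{eq:control} for $u^\e(x_*,1)$, and let $\mathcal C$ be its cost. If $\|\e\gamma(0)\|>6$, then $\mathcal C\ge\frac12\|x_*-\e\gamma(0)\|^2\ge U+1$.

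Otherwise write $\e\gamma(0)=p_*+z$, so that the displacement is $(v_*-z)/\e$. Let $\zeta$ be a function of $i_1$, and suppose that Lemma~\ref{lem:visit} applies with $q=i_1+\zeta$ and a constant $G$. Then
\begin{align}
\mathcal C&\ge\tfrac12\|p_*+z\|^2+\ip{p_*+\zeta\ee_1}{v_*-z}-G+\e\sum_{k\in\mathcal V}\alpha_k-\e\notag\\
&\ge U+\ip{\zeta\ee_1}{v_*}-\tfrac12\|\zeta\|_{L^2}^2-G+\e\sum_{k\in\mathcal V}\alpha_k-\e.\label{eq:cost}
\end{align}
Put $n=\lceil\e^{-1/3}\rceil$ and $J=\{n+1,\dots,2n\}\setminus\mathcal V$. If $|J|<n/2$, we take $\zeta=0$ and $G=0$, and obtain
\[
\mathcal C\ge U+c\,\e n(\log n)^{-6}-\e .
\]

\medskip\noindent\textbf{Step 3.} Suppose that $|J|\ge n/2$. Put $w=n^{-1}(\log n)^{-18}$ and $Q_k=[\alpha_k-2w,\alpha_k+2w]$. We have $\alpha_k-\alpha_{k+1}\ge cn^{-1}(\log n)^{-7}$ for $n\le k\le2n$. So for large $n$ the intervals $Q_k$, $k\in J$, are disjoint and lie in $(0,1)$, and $Q_k$ contains no $\alpha_l$ with $l\ne k$. Take
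\[
\zeta=w\sum_{k\in J}\bigl(\mathbf 1_{(\alpha_k,\alpha_k+w)}-\mathbf 1_{(\alpha_k-w,\alpha_k)}\bigr).
\]
For $l\notin J$, including $l=\infty$, convexity and \eqref{eq:hsecond} give
\[
\int_0^1h_l(r+\zeta(r))\,dr-c_l\le w^2\sum_{k\in J}\int_{Q_k}h_l''\,dq\le6w^2(\log n)^{-9}=:G .
\]
Also $\frac12\|\zeta\|_{L^2}^2\le w^2(\log n)^{-18}$. The first component of $v_*$ is nondecreasing in $i_1$ and jumps by $\frac34\theta_k\alpha_k$ at $\alpha_k$. Hence
\[
\ip{\zeta\ee_1}{v_*}\ge\tfrac34w^2\sum_{k\in J}\theta_k\alpha_k\ge c\,w^2(\log n)^{-8}.
\]
For large $n$, \eqref{eq:cost} now yields $\mathcal C\ge U+cn^{-2}(\log n)^{-44}-\e$.

In all cases, $\mathcal C\ge U+c\,\e^{2/3}|\log\e|^{-44}$ for small $\e$. Taking the infimum over $\gamma$ and using Step~1 completes the proof.
\end{proof}

\end{document}
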